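\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Jet Schemes and the Learning Coefficient of Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the learning coefficient at the zero tensor of the model that writes an $I\times J\times K$ tensor, $I\le J\le K$, as a sum of $H$ tensors of rank one. The answer holds for every $H$ as soon as $J+K\ge 2I+3$. For the four remaining formats with a given $I$, we find the coefficient up to a factor $1+(I-1)/JK$. In every format, we show that it equals $IJK/2$ exactly when $H\ge JK+I-1$.
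\end{abstract}

\maketitle

\section{Introduction}

Let $I\le J\le K$ and $H$ be positive integers. The CP decomposition model with $H$ components is the polynomial map
\[
f(a,b,c)=\sum_{h=1}^H a_h\otimes b_h\otimes c_h ,
\]
where the vectors $a_h$, $b_h$, $c_h$ have $I$, $J$, $K$ coordinates respectively. Its \emph{learning coefficient}, or real log canonical threshold, at a real tensor $T$ is the supremum $\lambda(T)$ of all $s>0$ for which $\|f-T\|^{-2s}$ is locally integrable on the real parameter space. The coefficient is smallest at $T=0$ (Lemma \ref{lem:real}), and we put $\lambda=\lambda(0)$. We write $Z$ for the complex scheme $f^{-1}(0)$, and $c=c(H)$ for its log canonical threshold in the complex parameter space.

These numbers matter because of Watanabe's theory of singular statistical models (\cite{W}). When a tensor is observed $n$ times with Gaussian noise, the learning coefficient takes the place of half the number of parameters: it multiplies $\log n$ in the Bayesian free energy and $1/n$ in the generalization error. For products of two matrices it was computed by Aoyagi and Watanabe (\cite{AW}), and for longer products see \cite{LR}. For tensors, its determination is an open problem. Yoshida and Watanabe (\cite{YW}) gave an upper bound by comparison with the matrix case, and discussed whether it is tight. At the zero tensor, the comparison yields $2\lambda\le c_0$, where
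\[
c_0=\min_{\alpha=0,\dots,I}\bigl((I-\alpha)(JK-\alpha)+\alpha H\bigr).
\]
Explicitly,
\[
c_0=\begin{cases}
IH & \text{if } H\le JK-I+1,\\
IJK-\lfloor (JK+I-H)^2/4\rfloor & \text{if } JK-I+1\le H\le JK+I-1,\\
IJK & \text{if } H\ge JK+I-1.
\end{cases}
\]

We supply the lower bound. We prove that $2\lambda=c=c_0$ for all $H$ whenever $J+K\ge 2I+3$ (Theorem \ref{thm:main}). This leaves out only the formats $(I,I,I)$, $(I,I,I+1)$, $(I,I,I+2)$ and $(I,I+1,I+1)$, and for these we fall short of a formula valid for all $H$. We prove, however, that in every format $2\lambda$ lies between $c_0JK/(JK+I-1)$ and $c_0$, and that $2\lambda=IJK$ if and only if $H\ge JK+I-1$ (Theorem \ref{thm:all}). Some restriction on the format is necessary: Section \ref{sec:cubic} shows that $2\lambda<c_0$ for $n\times n\times n$ tensors when $H=n^2+n-3$. At nonzero tensors we obtain the exact value only for $H\ge JK+I-1$, and otherwise a lower bound.

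The proofs are dimension counts on the jet schemes of $Z$. These lead to the question of how many trilinear forms over $\CC[t]/t^r$ have a given geometric rank, in the sense introduced over fields by Kopparty, Moshkovitz and Zuiddam (\cite{KMZ}). We reduce to forms that we call primitive, and count those one slice at a time.

Several ingredients have well known antecedents. The dualities in Section \ref{sec:jets} are analogues of those in \cite{KMZ} and in Rossmann's work on average sizes of kernels (\cite{R}). Tangent spaces to loci of constant rank were applied to geometric rank by Cohen and Moshkovitz (\cite{CM}). Lemma \ref{lem:span} adapts to vector bundles Castelnuovo's classical device of separating points by pairs of hyperplanes.

\section{From the Learning Coefficient to Jet Schemes}\label{sec:jets}

In this section we turn the lower bound for $\lambda$ into a problem about dimensions. We begin with the elementary inequalities, including the known upper bound.

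\begin{Lemma}\label{lem:real}
We have $c\le 2\lambda\le c_0$, and $\lambda(T)\ge\lambda$ for every real tensor $T$.
\end{Lemma}

\begin{proof}
Take a log resolution of the ideal of $Z$ defined over the reals. Both $c$ and $2\lambda$ are minima of the ratio of log discrepancy to order of vanishing. The first is taken over all divisors of the resolution, the second only over those with real points. Hence $c\le 2\lambda$.

Give the parameters the standard Gaussian distribution, and put $G_T(\epsilon)=\EE\exp(-\|f-T\|^2/2\epsilon^2)$. If $\xi$ is a standard Gaussian real trilinear form, then
\begin{equation}\label{eq:gauss}
G_T(\epsilon)=\EE_\xi\bigl[\varphi(\xi/\epsilon)^H e^{-i\langle\xi,T\rangle/\epsilon}\bigr],
\qquad
\varphi(\xi)=\EE\, e^{i\xi(a,b,c)}=\EE\, e^{-\|\xi(a,b,\cdot)\|^2/2}.
\end{equation}
As $\varphi>0$, we get $G_T\le G_0$. Now $\EE\|f-T\|^{-2s}$ is a constant multiple of $\int_0^\infty G_T(\epsilon)\epsilon^{-2s-1}d\epsilon$. For $T=0$, homogeneity shows that it is finite exactly when $\|f\|^{-2s}$ is locally integrable. Hence $\lambda(T)\ge\lambda$.

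Fix $\alpha$. With probability at least a constant times $\epsilon^{(I-\alpha)(JK-\alpha)}$, the form $\xi$ lies within $\epsilon$ of a form of norm at most $1$ that has rank $\alpha$ as an $I\times JK$ matrix. Restricting to bounded $a$ and $b$, with $a$ within $\epsilon$ of the kernel of that matrix, we see that $\varphi(\xi/\epsilon)$ is then at least a constant times $\epsilon^\alpha$. So $2\lambda\le (I-\alpha)(JK-\alpha)+\alpha H$.
\end{proof}

\begin{Notation}
Fix $r\ge1$ and put $R=\CC[t]/t^r$. Finite $R$-modules are regarded as complex affine spaces, and all dimensions are over $\CC$. For a matrix $\eta$ over $R$, we let $\rk\eta$ be the dimension of its image. By the Smith normal form, this is unchanged by transposition. A \emph{form} is a trilinear map $\xi\colon R^I\times R^J\times R^K\to R$. Its \emph{slices} are the $J\times K$ matrices $\xi(a)=\xi(a,\cdot,\cdot)$, and its \emph{geometric rank} is
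\begin{equation}\label{eq:g}
g(\xi)=\min_{\rho}\bigl(\rho+\codim\{a\in R^I:\rk\xi(a)=\rho\}\bigr).
\end{equation}
We write $X_g$ for the constructible set of forms of geometric rank $g$.
\end{Notation}

Projecting to $a$, we see that $g(\xi)$ is the codimension of $\{(a,b):\xi(a,b,\cdot)=0\}$, and also of $\{(a,c):\xi(a,\cdot,c)=0\}$. Projecting to $b$, we see that it is the codimension of $\{(b,c):\xi(\cdot,b,c)=0\}$ as well.

The set $Z(R)$ of solutions of $f=0$ over $R$ is the set of closed points of the jet scheme of $Z$ of order $r-1$. By a theorem of Musta\c{t}\u{a} (\cite{M}), valid for any proper nonempty closed subscheme of a smooth complex variety, the log canonical threshold $c$ is the infimum over $r\ge 1$ of $\codim Z(R)/r$.

\begin{Proposition}\label{prop:dual}
We have $\codim Z(R)=\min_g\,(Hg+\codim X_g)$.
\end{Proposition}

\begin{proof}
Let $\Xi$ be the set of tuples $(\xi,b_1,c_1,\dots,b_H,c_H)$ with $\xi(\cdot,b_h,c_h)=0$ for all $h$. Fix the $b_h$ and $c_h$, and let $s$ be the dimension of the $R$-module spanned by the $b_h\otimes c_h$. The fibers of $Z(R)$ and of $\Xi$ over this point are both linear spaces of codimension $Is$. Hence $\codim Z(R)=\codim\Xi$. The fiber of $\Xi$ over $\xi$ has codimension $Hg(\xi)$, and the formula follows.
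\end{proof}

Since $\codim X_g\ge 0$, we deduce:

\begin{Corollary}\label{cor:concave}
If $H\le H'$, then $c(H)\ge (H/H')\,c(H')$.
\end{Corollary}

\section{Reduction to Primitive Forms}\label{sec:reduction}

It remains to bound $\dim X_g$. We show here that every form becomes nondegenerate, in a suitable sense, after its three modules are shrunk, and we count the parameters lost in doing so.

Put $A=\CC[[t]]^I$, $B=\CC[[t]]^J$, $C=\CC[[t]]^K$, and view a form as a $\CC[[t]]$-trilinear map $A\times B\times C\to R$. A submodule $A'$ with $t^rA\subset A'\subset A$ is again free of rank $I$. We say it has \emph{type} $\kappa=(\kappa_1,\dots,\kappa_I)$ if $A/A'\cong\bigoplus\CC[t]/t^{\kappa_i}$, and we put $|\kappa|=\sum\kappa_i$. The submodules of type $\kappa$ make up one $\mathrm{GL}_I(R)$-orbit, of dimension
\begin{equation}\label{eq:orbit}
d(\kappa)=\sum_{i<j}|\kappa_i-\kappa_j|=\sum_{u=1}^r\alpha_u(I-\alpha_u)\le (I-1)|\kappa|,
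\qquad \alpha_u=\#\{i:\kappa_i\ge u\}.
\end{equation}
The same applies to $B$ and $C$. Once bases are chosen, the restriction of a form to $A'\times B'\times C'$ is a form of the same format.

\begin{Definition}
A \emph{stratum} of $\xi$ is an irreducible component $Y$ of the set of $a\in R^I$ for which $\xi(a)$ has a given Smith normal form. It is \emph{optimal} if $\codim Y+\rk\xi(a)=g(\xi)$ for $a\in Y$. Optimal strata exist by (\ref{eq:g}). We call $\xi$ \emph{primitive} if it has an optimal stratum $Y$ such that
\begin{enumerate}
\item $Y$ spans $R^I$;
\item the kernels $\{b:\xi(a,b,\cdot)=0\}$, $a\in Y$, span $R^J$;
\item the kernels $\{c:\xi(a,\cdot,c)=0\}$, $a\in Y$, span $R^K$.
\end{enumerate}
We let $P_g$ be the closure of the set of primitive forms of geometric rank $g$.
\end{Definition}

Note that the zero form is primitive, and that $P_g$ is stable under changes of bases.

\begin{Lemma}\label{lem:shrink}
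For every form $\xi$ there are submodules $A'\supset t^rA$, $B'\supset t^rB$, $C'\supset t^rC$, of types $\kappa$, $\mu$, $\nu$, such that the restriction $\xi'$ of $\xi$ is primitive and
\[
|\kappa|+|\mu|+|\nu|+g(\xi')\le g(\xi).
\]
\end{Lemma}

\begin{proof}
The triple $(A,B,C)$ satisfies the inequality. Choose a minimal triple that does, and let $Y$ be an optimal stratum of $\xi'$. As $\xi'$ vanishes on $t^rA$, the stratum $Y$ is stable under translation by the connected group $t^rA/t^rA'$. The kernels in (2) and (3) contain $t^rB$ and $t^rC$. So the three spans in the definition give submodules $A''\supset t^rA$, $B''\supset t^rB$, $C''\supset t^rC$.

The set $\{(a,b):a\in Y,\ \xi'(a,b,\cdot)=0\}$ has codimension $g(\xi')$ in $A'/t^rA\times B'/t^rB$, and it lies in $A''/t^rA\times B''/t^rB$. Therefore the restriction of $\xi'$ to $A''\times B''\times C'$ has geometric rank at most $g(\xi')-\dim A'/A''-\dim B'/B''$. By minimality, $A''=A'$ and $B''=B'$. Using pairs $(a,c)$ instead, we get $C''=C'$.
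\end{proof}

\begin{Corollary}\label{cor:count}
The dimension of $X_g$ is at most the largest value of
\[
d(\kappa)+d(\mu)+d(\nu)+\sum_{i,j,k}\min(r,\kappa_i+\mu_j+\nu_k)+\dim P_{g'}
\]
over all types $\kappa,\mu,\nu$ and all $g'$ with $|\kappa|+|\mu|+|\nu|+g'\le g$.
\end{Corollary}

\begin{proof}
Fix submodules of these types. In adapted bases, restriction multiplies the coefficient $\xi_{ijk}\in R$ by $t^{\kappa_i+\mu_j+\nu_k}$. It is thus a linear map whose kernel has dimension $\sum\min(r,\kappa_i+\mu_j+\nu_k)$. The preimage of $P_{g'}$ is preserved by the stabilizer of the three submodules in $\mathrm{GL}_I(R)\times\mathrm{GL}_J(R)\times\mathrm{GL}_K(R)$. Moving it by the whole group therefore adds at most $d(\kappa)+d(\mu)+d(\nu)$ to its dimension. By Lemma \ref{lem:shrink}, finitely many of the resulting sets cover $X_g$.
\end{proof}

\section{The Dimension of the Set of Primitive Forms}\label{sec:primitive}

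We now bound $\dim P_g$. A primitive form is determined by $I$ slices taken from an optimal stratum. Each slice imposes linear conditions on those that follow it, and the spanning hypotheses guarantee that many of these conditions are independent. The independence comes from the next lemma.

\begin{Lemma}\label{lem:span}
Let $Y$ be an irreducible variety, and let $\fb'(y)\subset\fb(y)\subset\CC^J$ and $\fc'(y)\subset\fc(y)\subset\CC^K$ be subbundles of trivial bundles on $Y$. Assume that $\fb$ and $\fc$ both have codimension $\rho$, that the $\fb'(y)$ span $\CC^J$, and that the $\fc'(y)$ span $\CC^K$. Let $k$ and $k'$ be the ranks of $\fb'$ and $\fc'$. Then for general $y_0,\dots,y_m$, the space
\[
W_m=\fb(y_0)\otimes\fc(y_0)+\sum_{j=1}^m\fb'(y_j)\otimes\fc'(y_j)
\]
has dimension at least $(J-\rho)(K-\rho)+\min(m,\rho)(k+k'-1)$.
\end{Lemma}

\begin{proof}
For $p\ge0$, let $\beta_p$ be the general dimension of $\fb'(y_{p+1})$ modulo $\fb(y_0)+\fb'(y_1)+\dots+\fb'(y_p)$. This sequence is nonincreasing. If $\beta_p=0$, the sum contains every $\fb'(y)$ and so equals $\CC^J$. Hence $\sum_{p\ge0}\beta_p=\rho$. For $1\le i\le k$ put $e_i=\#\{p\ge0:\beta_p\ge i\}$, and put $\beta_{-1}=k$. Then $\sum e_i=\rho$, and $i\le\beta_p$ if and only if $e_i\ge p+1$. Define $\beta'_p$ and $e'_l$ in the same way from $\fc$ and $\fc'$.

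Fix $s\ge1$. For $-1\le p\le s-1$, consider the linear functions on $\CC^J$ that vanish on the first factors of the summands of $W_{s-1}$ numbered $0,\dots,p$. Let $\Phi_p$ be the space of their restrictions to $\fb'(y_s)$. Likewise, let $\Psi_p$ consist of the restrictions to $\fc'(y_s)$ of the linear functions that vanish on the second factors of the summands numbered $p+1,\dots,s-1$. Then $\dim\Phi_p=\beta_p$ and, since $\fc'\subset\fc$, also $\dim\Psi_p\ge\beta'_{s-2-p}$. Every element of $\Phi_p\otimes\Psi_p$ is the restriction of a linear function vanishing on $W_{s-1}$.

The $\Phi_p$ form a chain, and so do the $\Psi_p$. Taking bases adapted to the two chains, we find
\[
\dim W_s/W_{s-1}\ge\dim\sum_p\Phi_p\otimes\Psi_p\ge\#\{(i,l):e_i+e'_l\ge s\}.
\]
Summing over $s$ gives $\dim W_m/W_0\ge\sum_{i,l}\min(m,e_i+e'_l)$. The right side is concave in $e$ and $e'$, so it is smallest when both are $(\rho,0,\dots,0)$. There it is at least $\min(m,\rho)(k+k'-1)$.
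\end{proof}

\begin{Notation}
Let $\eta$ be a $J\times K$ matrix over $R$, viewed as a linear function on $R^J\otimes R^K$. For $0\le u<r$, let $\fb_u(\eta)$ and $\fc_u(\eta)$ be the reductions modulo $t$ of the left and right kernels of $t^u\eta$. They increase with $u$ and have a common codimension $\rho_u$, and $\rk\eta=\sum_u\rho_u$. The matrices with the same Smith normal form as $\eta$ make up a $\mathrm{GL}_J(R)\times\mathrm{GL}_K(R)$-orbit $\Omega$. We let $\cN(\eta)\subset R^J\otimes R^K$ be the annihilator of the tangent space to $\Omega$ at $\eta$.

For a submodule $M$ of $R^J\otimes R^K$, we let $M_u\subset\CC^J\otimes\CC^K$ be the space of coefficients of $t^u$ in the elements of $M$ divisible by $t^u$. Thus $\dim M=\sum_{u<r}\dim M_u$, and the annihilator of $M$ has codimension $\dim M$.
\end{Notation}

Choose bases $b_j$, $c_k$ that put $\eta$ in Smith normal form, and let $s_j$ and $s'_k$ be the orders of its $j$-th row and $k$-th column, a zero row or column having order $r$. The tangent space to $\Omega$ consists of the matrices whose $(j,k)$ entry is divisible by $t^{\min(s_j,s'_k)}$. So $\cN(\eta)$ is spanned by the $t^{r-\min(s_j,s'_k)}b_j\otimes c_k$, and
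\begin{equation}\label{eq:lead}
\cN(\eta)_u=\fb_u(\eta)\otimes\fc_u(\eta).
\end{equation}
Note that $\eta$ itself vanishes on $\cN(\eta)$.

\begin{Proposition}\label{prop:primitive}
Consider the forms that are primitive by virtue of a stratum of codimension $\gamma$ whose slices have invariants $\rho_0\ge\dots\ge\rho_{r-1}$. They lie in a closed set of dimension at most
\[
\frac{I(J+K)}{2}\,\gamma+\sum_{u=0}^{r-1}\Lambda(\rho_u),
\]
where
\[
\Lambda(\rho)=I\rho(J+K-\rho)-(J+K-2\rho-1)\sum_{m=0}^{I-1}\min(m,\rho).
\]
\end{Proposition}

\begin{proof}
Let $\xi$ be such a form, $Y$ the stratum, and $\Omega$ the orbit containing the slices $\xi(a)$, $a\in Y$. Take a general point $(a_0,\dots,a_{I-1})$ of $Y^I$. Since $Y$ spans $R^I$, this is a basis. Put $\eta_m=\xi(a_m)$. We first establish two properties of these slices.

For $j\le m$, let $E_{j,m}$ be the $R$-module spanned by the restrictions of $\eta_0,\dots,\eta_m$ to $\cN(\eta_j)$. As the point is general and $Y^I$ is symmetric in its factors, $\dim E_{j,m}$ does not depend on $j$. Since $E_{0,0}=0$, we may write it as $\theta_1+\dots+\theta_m$. The quotient $E_{j,m}/E_{j,m-1}$ is cyclic of dimension $\theta_m$, so
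\begin{equation}\label{eq:first}
\dim E_{j,m-1}=\theta_1+\dots+\theta_{m-1},\qquad
t^{\theta_m}\eta_m|_{\cN(\eta_j)}\in E_{j,m-1}\qquad(j<m).
\end{equation}
By symmetry, adjoining $\eta_{m+1}$ to $E_{0,m-1}$ raises the dimension by $\theta_m$. Adjoining it to the larger module $E_{0,m}$ raises the dimension by no more, so $\theta_{m+1}\le\theta_m$. Also, $a\mapsto\xi(a)$ carries the tangent space of $Y$ at $a_0$ into that of $\Omega$. So the kernel of $a\mapsto\xi(a)|_{\cN(\eta_0)}$ has codimension at most $\gamma$. Thus
\begin{equation}\label{eq:theta}
\theta_1\ge\theta_2\ge\dots\ge\theta_{I-1}\ge0,\qquad \sum_m\theta_m\le\gamma .
\end{equation}

Next put $\theta_0=0$ and $M^{(m)}=\cN(\eta_m)+t^{\theta_m}\sum_{j<m}\cN(\eta_j)$. By (\ref{eq:lead}), $M^{(m)}_u$ contains $\fb_u(\eta_m)\otimes\fc_u(\eta_m)$. If $u\ge\theta_m$, it also contains $\fb_{u-\theta_m}(\eta_j)\otimes\fc_{u-\theta_m}(\eta_j)$ for all $j<m$. Primitivity says that the spaces $\fb_0(\xi(a))$ and $\fc_0(\xi(a))$, $a\in Y$, span $\CC^J$ and $\CC^K$. So Lemma \ref{lem:span} applies, and with $d_u=J+K-2\rho_u-1$ it gives
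\[
\dim M^{(m)}\ge\sum_{u=0}^{r-1}(J-\rho_u)(K-\rho_u)+\sum_{u=\theta_m}^{r-1}\min(m,\rho_u)\,d_{u-\theta_m}.
\]
To remove the shift, write $\min(m,\rho_u)$ as the number of $y\in\{1,\dots,m\}$ with $\rho_u\ge y$. For fixed $y$, the indices $u$ with $\rho_u\ge y$ form an initial interval. The shift drops at most $\theta_m$ terms from the sum of the $d_u$ over this interval, and each term is at most $J+K-2y-1$. Summing over $y$, we obtain
\begin{equation}\label{eq:second}
\codim M^{(m)}\le\sum_u\bigl(\rho_u(J+K-\rho_u)-\min(m,\rho_u)d_u\bigr)+\theta_m\,m(J+K-2-m).
\end{equation}

We now count. Fix one of the finitely many sequences satisfying (\ref{eq:theta}), and let $V$ be the constructible set of all $(\eta_0,\dots,\eta_{I-1})\in\Omega^I$ that satisfy (\ref{eq:first}) and (\ref{eq:second}) for every $m$. When $\eta_0,\dots,\eta_{m-1}$ are fixed, (\ref{eq:first}) confines $\eta_m$ to the intersection of $\Omega$ with a linear space. The tangent space to this intersection at $\eta_m$ maps to $\bigoplus_{j<m}E_{j,m-1}$ by $\delta\mapsto(t^{\theta_m}\delta|_{\cN(\eta_j)})_j$, and the kernel of this map annihilates $M^{(m)}$. Hence the admissible $\eta_m$ form a set whose dimension is at most the right side of (\ref{eq:second}) plus $m(\theta_1+\dots+\theta_{m-1})$. Adding over $m$,
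\[
\dim V\le\sum_u\Lambda(\rho_u)+\sum_{m=1}^{I-1}w_m\theta_m,
\]
where
\[
w_m=m(J+K-2-m)+\binom I2-\binom{m+1}2 .
\]
For $2\le z\le I$, the mean of $w_1,\dots,w_{z-1}$ is $\binom I2+\frac12z(J+K-2-z)$. As $J+K\ge2I$, the function $z(J+K-1-z)$ is nondecreasing on the integers $z\le I$. So each of these means is at most $\binom I2+\frac12I(J+K-1-I)=\frac12I(J+K)-I$. Summation by parts and (\ref{eq:theta}) now give
\[
\dim V\le\sum_u\Lambda(\rho_u)+\Bigl(\frac{I(J+K)}2-I\Bigr)\gamma .
\]

Finally, consider the pairs made of a form and a basis of $R^I$ in which the slices of the form give a point of $V$. They form a constructible set of dimension $\dim V+I^2r$. Its fiber over any of our primitive forms with this sequence $\theta$ contains a dense open subset of $Y^I$, which has dimension $I^2r-I\gamma$. These forms therefore lie in a closed set of dimension at most $\dim V+I\gamma$, as required.
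\end{proof}

\begin{Corollary}\label{cor:primitive}
In every format, $\dim P_g\le(JK+I-1)g$. If $J+K\ge2I+3$, then $\dim P_g\le(JK-I+1)g$.
\end{Corollary}

\begin{proof}
The stratum being optimal, $g=\gamma+\sum\rho_u$. So it suffices to bound $I(J+K)/2$ and each $\Lambda(\rho)/\rho$, $1\le\rho<J$, by the stated constants. (We have $\Lambda(0)=0$, and $\rho_0<J$ because $\fb_0\ne0$.) Put $D=J+K-2I$, and note that $JK\ge I^2+ID$.

We always have $I(J+K)/2\le JK$. If $D\ge3$, then $K\ge I+2$, and so $I(J+K)/2\le\bigl(J(K-2)+JK\bigr)/2\le JK-I$.

If $\rho>I$, then $\Lambda(\rho)/\rho\le I(I+D-1)\le JK-I$. If $\rho\le I$, put $k=I-\rho$. Then $\sum_m\min(m,\rho)=\rho(I+k-1)/2$, which gives
\[
\frac{\Lambda(\rho)}\rho=I^2+ID-\frac{(D-1)(I-1)}2-k\Bigl(k+\frac{D-3}2\Bigr).
\]
For $D\ge3$ this is at most $JK-I+1$. For $D\ge0$ it is at most $JK+\frac12(I-1)+\frac12k\le JK+I-1$.
\end{proof}

\section{The Value of the Learning Coefficient}

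It remains to combine Corollaries \ref{cor:count} and \ref{cor:primitive}.

\begin{Theorem}\label{thm:main}
Let $I\le J\le K$ with $J+K\ge2I+3$. Then $2\lambda=c=c_0$ for every $H\ge1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:real}, it is enough to show $c\ge c_0$. Assume first that $H\ge JK-I+1$. Put $w=JK+I-H$, so that $w\le2I-1$. Then $c_0=IJK-E$, where $E$ is the maximum of $\alpha(w-\alpha)$ over $\alpha=0,\dots,I$, or equivalently over all integers $\alpha\ge0$. By Proposition \ref{prop:dual} and Musta\c{t}\u{a}'s theorem, we must prove that
\[
\dim X_g-Hg\le rE\qquad\text{for all $r$ and $g$.}
\]

Take $\kappa,\mu,\nu,g'$ as in Corollary \ref{cor:count}. For $1\le u\le r$ put $\alpha_u=\#\{i:\kappa_i\ge u\}$ and $\beta_u=\#\{j:\mu_j>r-u\}$. The number $\min(r,\kappa_i+\mu_j)$ counts the $u$ with $u\le\kappa_i$ or $u>r-\mu_j$. Hence
\[
\sum_{i,j,k}\min(r,\kappa_i+\mu_j+\nu_k)\le K\sum_{u=1}^r(J\alpha_u+I\beta_u-\alpha_u\beta_u)+IJ|\nu|.
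\]
Using (\ref{eq:orbit}) and Corollary \ref{cor:primitive}, we see that the bound of Corollary \ref{cor:count} exceeds $Hg$ by at most
\begin{multline*}
\sum_{u=1}^r\bigl(\alpha_u(w-\alpha_u)+\beta_u(IK+J-H-\beta_u)-K\alpha_u\beta_u\bigr)\\
+(IJ+K-1-H)|\nu|+(JK-I+1-H)g'.
\end{multline*}
The coefficient of $g'$ is not positive. Neither is that of $|\nu|$, because $K\ge I+2$ gives
\[
(JK-I+1)-(IJ+K-1)=(K-I)(J-1)-2(I-1)\ge0 .
\]
Since $IK+J-H\le w$ and $K\ge2$, the $u$-th summand is at most $(\alpha_u+\beta_u)(w-\alpha_u-\beta_u)\le E$. This settles the case $H\ge JK-I+1$.

In particular, $c(H')=IH'$ for $H'=JK-I+1$. For smaller $H$, Corollary \ref{cor:concave} gives $c(H)\ge IH\ge c_0$.
\end{proof}

\begin{Theorem}\label{thm:all}
For all $I\le J\le K$ and all $H$,
\[
\frac{JK}{JK+I-1}\,c_0\le c\le2\lambda\le c_0 .
\]
Moreover, $2\lambda=IJK$ if and only if $H\ge JK+I-1$, and the same holds for $c$.
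\end{Theorem}

\begin{proof}
Put $H'=JK+I-1$. By (\ref{eq:orbit}) and Corollary \ref{cor:primitive}, the bound of Corollary \ref{cor:count} is at most
\[
(JK+I-1)|\kappa|+(IK+J-1)|\mu|+(IJ+K-1)|\nu|+H'g'\le H'g .
\]
Proposition \ref{prop:dual} then gives $c\ge IJK=c_0$ for $H\ge H'$. For $H<H'$ we have $c_0<IJK$ and $c_0\le IH$, while Corollary \ref{cor:concave} gives $c\ge IJKH/H'\ge c_0JK/H'$. Lemma \ref{lem:real} completes the proof.
\end{proof}

Past this threshold the true tensor plays no role:

\begin{Corollary}
We have $\lambda(T)=IJK/2$ for every real tensor $T$ if and only if $H\ge JK+I-1$.
\end{Corollary}

\begin{proof}
The case $T=0$ shows that the condition is necessary. If it holds, then $\lambda(T)\ge IJK/2$ by Lemma \ref{lem:real}. As $H\ge JK$, we may choose the $b_h\otimes c_h$ to span all $J\times K$ matrices and then solve $f=T$ for the $a_h$. At such a point $f$ is a submersion, so $\lambda(T)\le IJK/2$.
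\end{proof}

\section{An Exceptional Value for Cubic Formats}\label{sec:cubic}

We close by showing that the formula of Theorem \ref{thm:main} does not extend to all formats. The example degenerates the three factors at once.

\begin{Proposition}
Let $I=J=K=n\ge2$ and $H=n^2+n-3$. Then $2\lambda\le n^3-\frac52$, whereas $c_0=n^3-2$.
\end{Proposition}

\begin{proof}
We estimate $G_0(\epsilon^2)$ by (\ref{eq:gauss}); all bounds below are up to positive constant factors. Choose orthonormal bases of the three real spaces. Consider the box of forms with $|\xi_{ijk}|\le\epsilon^{\max(2-p,0)}$, where $p$ is the number of indices equal to $1$, and with $\xi_{112},\xi_{121},\xi_{211}\ge1/2$. It has measure $\epsilon^{2(n-1)^3+3(n-1)^2}$.

Let $\xi$ lie in the box, and restrict $a$ and $b$ to have first coordinate in $[-\epsilon,\epsilon]$ and other coordinates in $[-1,1]$. The first coordinate of $\epsilon^{-2}\xi(a,b,\cdot)$ is then $O(\epsilon^{-1})$, and the others are $O(1)$. The first coordinate is linear in $b$, which ranges over a symmetric convex set, so it is $O(1)$ on a proportion at least $\epsilon$ of that set. Hence $\varphi(\xi/\epsilon^2)\ge\epsilon^3$.

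Every form in the box is within $O(\epsilon)$ of a form
\[
x\otimes e_1\otimes e_1+e_1\otimes y\otimes e_1+e_1\otimes e_1\otimes z
\]
with $x,y,z$ bounded and bounded away from the lines through $e_1$. As the bases vary, these forms stay in a compact subset of a single $\mathrm{GL}_n^3$-orbit, on which the three lines are smooth functions of the form. So triples of lines that are a large multiple of $\epsilon$ apart give disjoint boxes, and we obtain $\epsilon^{-3(n-1)}$ of them. Altogether
\[
G_0(\epsilon^2)\ge\epsilon^{2(n-1)^3+3(n-1)^2-3(n-1)+3H}=\epsilon^{2n^3-5},
\]
so $2\lambda\le n^3-\frac52$.
\end{proof}

\end{document}
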